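# Lovász's bound tolerates torsion below half the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *neighborhood complex* $N(G)$ of a graph $G$ consists of the vertex sets that have a common neighbor. Lovász proved that $\chi(G)\ge k+3$ when $N(G)$ is $k$-connected. For $k=1$, Krebs and Sankar showed that it is enough for $N(G)$ to be connected with $H_1(N(G))$ torsion. They asked which conditions on the homology or homotopy groups in degrees $2,\dots,k$ extend this to larger $k$. We settle the problem for finite graphs. For every $k\ge3$, it suffices that $H_2,\dots,H_k$ have odd order. For $k=2$, no condition on $H_2$ suffices, and for no $k\ge 2$ does it help to prescribe finitely generated groups $\pi_2,\dots,\pi_k$. More generally, among graphs for which $N(G)$ is connected, $H_1,\dots,H_m$ are finite and $H_{m+1},\dots,H_k$ have odd order, the least chromatic number is exactly $k-m+3$ when $m<k\le 2m$, and jumps to $k+3$ when $k\ge 2m+1$.

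## 1 Introduction

Topological lower bounds on the chromatic number go back to the proof of Kneser's conjecture by Lovász [Lov78]; see [Mat03] for an introduction and Section 2 for definitions. His theorem says that if $N(G)$ is connected and $\pi_1(N(G)),\dots,\pi_k(N(G))$ vanish, then $\chi(G)\ge k+3$. All graphs in this paper are finite, so a homology group of $N(G)$ is torsion exactly when it is finite. We call a group *odd* if it is finite of odd order, the trivial group included.

Lovász asked whether homology can replace homotopy in his theorem. By the mod 2 version of the Borsuk–Ulam theorem, it is enough that $H_1(N(G)),\dots,H_k(N(G))$ are odd, see Walker [Wal83]. This leaves no room for elements of order two. Krebs and Sankar [KS24] showed that they are harmless when $k=1$: if $N(G)$ is connected and $H_1(N(G))$ is torsion, then $\chi(G)\ge4$. The winding number argument behind this result also explains Payan's theorem [Pay92] that no Cayley graph of $\mathbb Z_2^n$ has chromatic number 3.

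Krebs and Sankar then asked for a strengthening of Lovász's theorem that agrees with theirs for $k=1$. Their problem [KS24, Section 5.3] is the following. Assuming that $H_1(N(G))$ is torsion, find for $k\ge2$ conditions on $H_2,\dots,H_k$, or on $\pi_2,\dots,\pi_k$, which imply $\chi(G)\ge k+3$.

We answer both versions. For $k\ge3$, it suffices that $H_2,\dots,H_k$ are odd, whatever the finite group $H_1$ is; for $k\ge4$ the last group only needs to be finite (Corollary 11). The value $k=2$ is a real exception, because every finitely generated abelian group is $H_2(N(G))$ for some 4-chromatic graph with finite $H_1(N(G))$. For homotopy the answer is negative for all $k\ge2$. Every sequence of finitely generated abelian groups, including the zero sequence, occurs as $\pi_2,\dots,\pi_k$ for a 4-chromatic graph with finite cyclic $\pi_1$ (Theorem 14).

The difference between $k=2$ and $k=3$ is the first case of a general threshold. For $0\le m<k$, call $G$ *$(m,k)$-acyclic* if $N(G)$ is connected, its groups $H_1,\dots,H_m$ are finite, and its groups $H_{m+1},\dots,H_k$ are odd. We prove (Theorem 18) that the least chromatic number of an $(m,k)$-acyclic graph is
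$$
c(m,k)=\begin{cases} k-m+3 & \text{if } k\le 2m,\\ k+3 & \text{if } k\ge 2m+1.\end{cases}
$$
So torsion in degrees below $k/2$ costs nothing, while torsion in degree exactly $k/2$ can cost about half of the bound.

**Involutions and their indices.** The complex $N(G)$ is homotopy equivalent to a complex with a free involution, and an $n$-coloring of $G$ gives an equivariant map from that complex to $S^{n-2}$. The classical obstruction to such a map is a power of a cohomology class $e$ of degree one. With mod 2 coefficients it leads to Yang's index [Yan54], and with twisted integer coefficients to an index of Conner and Floyd [CF60]. We use the latter, together with the exact sequences of Smith theory (see [Bre72]). These tools are standard, and we include the short proofs that we need.

Our examples start from lens spaces. Their equivariant maps to spheres have been studied in depth, notably by Stolz [Sto89] and Meyer [Mey98]. We need only a crude existence statement (Lemma 13), for which we claim no novelty. Spaces are turned into graphs by results of Csorba [Cso07], Živaljević [Živ05] and Wrochna [Wro19].

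**Proof outline.** Section 3 contains the lower bounds. The usual argument shows that $e,e^2,e^3,\dots$ are non-zero one at a time, and it breaks down as soon as it meets 2-torsion. We start above the torsion instead. A parity count gives a non-zero equivariant homology class in degree $m$, and the absence of 2-torsion in degrees $m+1,\dots,k$ makes this class divisible by $e^{k-m+1}$. Hence $e^{k-m+1}\ne0$. When $k\ge 2m+1$, this power already lies beyond all the 2-torsion, and the usual argument can resume from there.

Section 4 constructs lens spaces of arbitrary dimension that map equivariantly to $S^2$. This gives the negative answers.

Section 5 shows that the bound $k-m+3$ is attained whenever $k\le2m$. We first build a space of small index whose reduced rational homology has rank one and lies in degree $m$. Killing it with an ordinary pair of cells would create a new class in degree $m+1$. We use instead a family of cells parametrized by a sphere, which postpones the new class to degree $k+1$.

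## 2 Preliminaries

**Graphs and complexes.** Graphs are finite and simple, with at least one edge and no isolated vertices. The faces of $N(G)$ are the non-empty subsets of $V(G)$ that have a common neighbor. This complex is connected if and only if $G$ is connected and not bipartite. Homology has integer coefficients unless stated otherwise. We refer to [Hat02] for basic algebraic topology.

**Involutions.** A *$\mathbb Z_2$-complex* is a finite CW complex with an involution $\tau$ that permutes the cells freely. A *$\mathbb Z_2$-map* is a continuous map that commutes with the involutions. Spheres carry the antipodal involution unless stated otherwise. When we attach cells, we may take the attaching maps to be cellular, since this does not change the $\mathbb Z_2$-homotopy type.

For a graph $G$, consider the pairs $(A,B)$ of non-empty vertex sets such that every vertex of $A$ is adjacent to every vertex of $B$, ordered by inclusion in both coordinates. Let $X(G)$ be the order complex of this poset, with the involution $\tau(A,B)=(B,A)$. It is the barycentric subdivision of $\mathrm{Hom}(K_2,G)$, one of the $\mathbb Z_2$-homotopy equivalent models of the *box complex* [Živ05].

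The complex $X(G)$ is homotopy equivalent to $N(G)$, and $X(K_n)$ is $\mathbb Z_2$-homeomorphic to $S^{n-2}$ [BK06]. A homomorphism $G\to H$ induces an order-preserving map of the posets, and so a simplicial $\mathbb Z_2$-map $X(G)\to X(H)$.

**From spaces to graphs.** We use two known results.

**Fact 1** ([Cso07, Živ05]). *Every finite simplicial complex with a free simplicial involution is $\mathbb Z_2$-homotopy equivalent to $X(G)$ for some graph $G$.*

**Fact 2** ([Wro19]). *For odd $j$ there are graph operations $\Omega_j$ such that $X(\Omega_j(G))$ is $\mathbb Z_2$-homotopy equivalent to $X(G)$. If there is a $\mathbb Z_2$-map $X(G)\to X(H)$, then $\Omega_j(G)$ has a homomorphism to $H$ for some odd $j$.*

**Lemma 3.** *If a $\mathbb Z_2$-complex $X$ has a $\mathbb Z_2$-map to $S^n$, then there is a graph $G$ with $N(G)\simeq X$ and $\chi(G)\le n+2$.*

*Proof.* The quotient $X/\tau$ is homotopy equivalent to a finite simplicial complex. Pulling back the double cover, we may assume that $X$ is simplicial. Fact 1 gives a graph $G'$ with $X(G')$ $\mathbb Z_2$-homotopy equivalent to $X$. Apply Fact 2 to $G'$ and $H=K_{n+2}$. ∎

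**Homotopy up to finite groups.** The constructions in Section 5 use the rational Hurewicz and Whitehead theorems.

**Fact 4** (Serre [Ser53]). *Let $A$ and $T$ be simply connected finite complexes.*

*(a) If $H_i(A)$ is finite for $0<i<n$, then $\pi_i(A)$ is finite for $i<n$, and the Hurewicz map $\pi_n(A)\to H_n(A)$ has finite cokernel.*

*(b) If $A\subseteq T$ and $H_i(T,A)$ is finite for $i\le n$, then $\pi_i(T,A)$ is finite for $2\le i\le n$.*

## 3 Homological invariants of the involution

Fix a graph $G$ and write $X=X(G)$. Let $R$ be the ring of rational numbers with odd denominator. Then $H_i(X;R)=0$ whenever $H_i(X)$ is odd.

Let $C_*$ and $C^*$ be the simplicial chains and cochains of $X$ with coefficients in $R$, where the vertices of each simplex are ordered as in the poset. The involution preserves this order and fixes no vertex. It therefore permutes the basis of $C_*$ freely and without signs, and it commutes with cup and cap products.

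For $\varepsilon=\pm1$, we say that a chain or cochain $x$ has *sign* $\varepsilon$ if $\tau x=\varepsilon x$. The chains of sign $\varepsilon$ form a subcomplex $C^\varepsilon_*$, with homology $H^\varepsilon_i$. The cochains of sign $\varepsilon$ form a subcomplex $C_\varepsilon^*$, with cohomology $H_\varepsilon^i$. Since $\tau$ permutes a basis freely, we have $C_*^\varepsilon=(1+\varepsilon\tau)C_*$, and the sequence
$$
0\longrightarrow C_*^{-\varepsilon}\longrightarrow C_*\xrightarrow{\,1+\varepsilon\tau\,}C_*^{\varepsilon}\longrightarrow0 \tag{1}
$$
is exact. The same holds for cochains.

Signs multiply under cup and cap products. By the usual boundary formulas, we get products
$$
H^i_\varepsilon\times H^j_\eta\to H^{i+j}_{\varepsilon\eta}\qquad\text{and}\qquad H_i^\varepsilon\times H^j_\eta\to H_{i-j}^{\varepsilon\eta},
$$
which satisfy $(x\frown u)\frown v=x\frown(u\smile v)$.

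Choose a 0-cochain $z$ with $z+\tau z=1$, for instance the indicator of a set containing one vertex of each orbit. Then $\delta z$ is a cocycle of sign $-1$. Let $e\in H^1_{-1}$ be its class. Two choices of $z$ differ by a cochain of sign $-1$, so $e$ does not depend on the choice. We write $e^j$ for its $j$-th cup power, a class of sign $(-1)^j$.

**Lemma 5.** *For all $i$ and $\varepsilon$, there are exact sequences*
$$
H^{\varepsilon}_{i+1}\xrightarrow{\ \frown e\ }H^{-\varepsilon}_{i}\longrightarrow H_{i}(X;R)
\qquad\text{and}\qquad
H^i(X;R)\longrightarrow H^i_\varepsilon\xrightarrow{\ e\smile\ }H^{i+1}_{-\varepsilon},
$$
*where the map to $H_i(X;R)$ is induced by inclusion.*

*Proof.* These are parts of the long exact sequences of (1) and of its cochain version, so we only have to identify the connecting maps. If $x$ is a cycle of sign $\varepsilon$, then
$$
(1+\varepsilon\tau)(x\frown z)=x\frown(z+\tau z)=x\qquad\text{and}\qquad\partial(x\frown z)=-x\frown\delta z.
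$$
If $u$ is a cocycle of sign $\varepsilon$, then likewise $(1+\varepsilon\tau)(z\smile u)=u$ and $\delta(z\smile u)=\delta z\smile u$. ∎

**Lemma 6.** *If $e^j\ne0$, then $\chi(G)\ge j+2$.*

*Proof.* An $n$-coloring gives an order-preserving simplicial $\mathbb Z_2$-map $X\to X(K_n)$. The induced map on cochains preserves signs and cup products, and it takes a valid choice of $z$ to a valid choice of $z$. So $e^{n-1}$ is pulled back from $X(K_n)$. That complex has dimension $n-2$, hence $e^{n-1}=0$ and $j\le n-2$. ∎

The next lemma gives us a starting point in degree $m$ without any information about the torsion below it. Intuitively, cells come in pairs, so a truncation of $X$ with odd Euler characteristic must leave something unpaired at the top.

**Lemma 7.** *Suppose that $\sum_{i=0}^m\operatorname{rank}H_i(X)$ is odd. Then for some $\varepsilon$, there is a non-zero class in $H_m^\varepsilon$ whose image in $H_m(X;R)$ is zero.*

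*Proof.* Let $B_i=\partial C_{i+1}$, with $B_{-1}=0$. These are free $R$-modules, and
$$
\operatorname{rank}C_i=\operatorname{rank}B_i+\operatorname{rank}H_i(X)+\operatorname{rank}B_{i-1}.
$$
The left side is even. Summing over $i=0,\dots,m$ shows that $B:=B_m$ has odd rank.

We claim that for some $\varepsilon$, there is an element $b\in B$ of sign $\varepsilon$ that is not in $(1+\varepsilon\tau)B$. Suppose not. Let $\nu$ be the map induced by $1+\tau$ on the $\mathbb F_2$-vector space $B/2B$. Then $\nu^2=0$.

Take any $b\in B$ whose class lies in $\ker\nu$, so that $(1+\tau)b=2b'$ with $b'\in B$. The element $b'$ has sign $+1$, hence $b'=(1+\tau)b''$ for some $b''\in B$. Now $b-2b''$ has sign $-1$, hence it lies in $(1-\tau)B$. Modulo $2B$, this says that the class of $b$ lies in $\operatorname{im}\nu$. Thus $\ker\nu=\operatorname{im}\nu$, and $B/2B$ has even dimension. This contradicts the odd rank of $B$ and proves the claim.

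The element $b$ from the claim is a cycle of $C_*^\varepsilon$. The boundaries of $C_*^\varepsilon$ in degree $m$ are $\partial(1+\varepsilon\tau)C_{m+1}=(1+\varepsilon\tau)B$, so $b$ is non-zero in $H^\varepsilon_m$. It is zero in $H_m(X;R)$ because $b\in B$. ∎

We now divide this class by $e$ for as long as the homology allows.

**Lemma 8.** *Let $0\le m\le k$. Suppose that $\sum_{i=0}^m\operatorname{rank}H_i(X)$ is odd and that the groups $H_i(X)$ are odd for $m<i\le k$. Then $e^{k-m+1}\ne0$.*

*Proof.* Let $x_m\neq 0$ be the class given by Lemma 7. For $i=m,\dots,k$ in turn, we find a class $x_{i+1}$ of degree $i+1$ with $x_{i+1}\frown e=x_i$. By Lemma 5, this is possible if $x_i$ maps to zero in $H_i(X;R)$. For $i=m$ that holds by the choice of $x_m$, and for $i>m$ it holds because $H_i(X;R)=0$. We obtain $x_{k+1}\frown e^{k-m+1}=x_m\ne0$. ∎

The last ingredient is the usual step from one power of $e$ to the next.

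**Lemma 9.** *Let $j\ge1$. If $e^j\ne0$, the group $H_j(X)$ is finite, and $H_{j-1}(X)$ has no element of order two, then $e^{j+1}\ne0$.*

*Proof.* By the universal coefficient theorem,
$$
H^j(X;R)\cong\operatorname{Hom}(H_j(X),R)\oplus\operatorname{Ext}(H_{j-1}(X),R)=0 .
$$
By Lemma 5, multiplication by $e$ is therefore injective in degree $j$. ∎

Together these give the lower bounds. They hold under an assumption weaker than finiteness of the first $m$ groups.

**Theorem 10.** *Let $0\le m<k$ and let $N(G)$ be connected. Suppose that $\sum_{i=1}^m\operatorname{rank}H_i(N(G))$ is even and that $H_i(N(G))$ is odd for $m<i\le k$.*

*(a) We have $\chi(G)\ge k-m+3$.*

*(b) If $k\ge2m+1$, then $\chi(G)\ge k+3$.*

*(c) If $k\ge 2m+1$ and $H_{k+1}(N(G))$ is finite, then $\chi(G)\ge k+4$.*

*Proof.* We have $X\simeq N(G)$, and $H_0(X)$ has rank one. Lemma 8 gives $e^{k-m+1}\ne0$, so (a) follows from Lemma 6.

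Suppose that $k\ge2m+1$. Every $j$ with $k-m+1\le j\le k$ then satisfies $j-1\ge m+1$, so $H_{j-1}(X)$ and $H_j(X)$ are odd. Applying Lemma 9 to these $j$ in increasing order gives $e^{k+1}\ne0$, which proves (b). If $H_{k+1}(X)$ is finite, Lemma 9 also applies to $j=k+1$, which proves (c). ∎

The case $m=1$ is the positive part of our answer to Krebs and Sankar. For $k=1$ we recover their theorem.

**Corollary 11.** *Let $G$ be connected and non-bipartite, with $H_1(N(G))$ finite. Let $k=1$ or $k\ge3$. If $H_2(N(G)),\dots,H_k(N(G))$ are odd, then $\chi(G)\ge k+3$. For $k\ge4$, the group $H_k(N(G))$ only needs to be finite.*

*Proof.* For $k=1$, Lemma 8 with $m=k=0$ gives $e\ne0$, and Lemma 9 gives $e^2\ne0$. Lemma 6 then applies. For $k\ge3$, use Theorem 10(b) with $m=1$. The last claim is Theorem 10(c) with $m=1$ and with $k-1$ in place of $k$. ∎

## 4 The case when homotopy groups are prescribed

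Let $r\ge2$ be even, and let $t$ generate the cyclic group $\mathbb Z_r$. Let $W_r$ be the unit sphere in $\mathbb C^\infty$, on which $t$ acts as multiplication by $\exp(2\pi\sqrt{-1}/r)$. This space is contractible. Its standard cell structure [Hat02, Example 2.43] has one free orbit of cells in each dimension $i$, generated by a cell $c_i$, and
$$
\partial c_i=\begin{cases}(t-1)\,c_{i-1}&\text{for odd } i,\\ \sigma_r\,c_{i-1}&\text{for even } i>0,\end{cases}
\qquad\text{where }\sigma_r=1+t+\dots+t^{r-1}. \tag{2}
$$
Let $W_r^n$ be the $n$-skeleton and let $L_r^n=W_r^n/\langle t^2\rangle$. This is a $\mathbb Z_2$-complex, with $\tau$ induced by $t$. For odd $n$ it is a lens space. In particular, $L_r^1$ is the antipodal circle and $L_4^3=\mathbb{RP}^3$.

**Lemma 12.** *Let $n\ge1$. For $0<i<n$, the group $H_i(L_r^n)$ is cyclic of order $r/2$ when $i$ is odd and zero when $i$ is even. Moreover, $H_n(L_r^n)\cong\mathbb Z$. If $n\ge2$, then $\pi_1(L_r^n)$ is cyclic of order $r/2$ and $\pi_i(L_r^n)=0$ for $2\le i<n$.*

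*Proof.* By (2), the boundary maps of $L_r^n$ are alternately $\tau-1$ and $\frac r2(1+\tau)$, which gives the homology. The complex $W_r^n$ is $(n-1)$-connected, so for $n\ge2$ it is the universal cover of $L^n_r$. ∎

Enlarging the cyclic group multiplies each obstruction to a map to $S^2$ by a large number. We use this to remove the obstructions one dimension at a time.

**Lemma 13.** *For every $n\ge2$, there is an even $r$ such that $L_r^n$ has a $\mathbb Z_2$-map to $S^2$.*

*Proof.* Such a map is the same as a map $f:W_r^n\to S^2$ with $f(tx)=-f(x)$. For $n=2$, one exists for every even $r$, because $S^2$ is simply connected. Given such an $f$ for $n$ and $r$, we find one for $n+1$ and $r^2$.

Let $\pi=\pi_n(S^2)$, with $t$ acting through the antipodal map. We use equivariant obstruction theory [Die87, Section II.3]. The map $f$ has an obstruction cocycle, which is an equivariant cellular $(n+1)$-cochain on $W_r$ with values in $\pi$. It is determined by its value $a\in\pi$ on $c_{n+1}$.

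Since the action on $W_{r^2}$ is free and $W_r$ is contractible, there is a cellular map $\psi:W_{r^2}\to W_r$ that commutes with $t$. The obstruction cocycle of $f\circ\psi$ is the pullback of that of $f$. If it is a coboundary, then $f\circ\psi$ can be changed on the $n$-cells and extended equivariantly to $W_{r^2}^{n+1}$, as required.

The element $\sigma_{r^2}$ acts on the chains of $W_r$ as $r\sigma_r$. So by (2), the assignment $c_i\mapsto r^{\lfloor i/2\rfloor}c_i$ defines an equivariant chain map. By the uniqueness of maps between resolutions, it is equivariantly chain homotopic to the chain map of $\psi$. The pulled back class is thus represented by $r^ja$, where $j=\lfloor(n+1)/2\rfloor$. There are two cases.

- If $n+1$ is odd, then $j\ge1$. The cocycle condition is $\sigma_ra=0$, and the coboundaries on $W_{r^2}$ are the elements of $(t-1)\pi$. They include $ra=(r-\sigma_r)a$.
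- If $n+1$ is even, then $j\ge2$. The cocycle condition is $ta=a$, and the coboundaries on $W_{r^2}$ are the elements of $\sigma_{r^2}\pi$. They include $r^2a=\sigma_{r^2}a$.

In both cases $r^ja$ is a coboundary. ∎

Taking a product lets us prescribe the higher homotopy groups. This gives the negative part of our answer.

**Theorem 14.** *Let $k\ge2$ and let $A_2,\dots,A_k$ be finitely generated abelian groups. There is a connected graph $G$ with $\chi(G)=4$ such that $\pi_1(N(G))$ is finite cyclic, $\pi_i(N(G))\cong A_i$ for $2\le i\le k$, and $H_2(N(G))\cong A_2$.*

*Proof.* The product of the Eilenberg–MacLane spaces $K(A_i,i)$ has a CW model with finitely many cells in each dimension. Let $K$ be its $(k+1)$-skeleton. It is a simply connected finite complex with $\pi_i(K)\cong A_i$ for $2\le i\le k$, and hence $H_2(K)\cong A_2$.

Let $L=L_r^{k+1}$, with $r$ given by Lemma 13. Let $\tau$ act on $L\times K$ through the first factor. This is a $\mathbb Z_2$-complex with a $\mathbb Z_2$-map to $S^2$. By Lemma 12, it has the required homotopy groups. Since $H_2(L)=0$ and $H_1(K)=0$, the Künneth formula gives $H_2(L\times K)\cong A_2$.

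Lemma 3 gives a graph $G$ with $N(G)\simeq L\times K$ and $\chi(G)\le4$. Equality follows from Corollary 11 with $k=1$. ∎

## 5 The case when $k\le 2m$

Put $g=k-m$, so that $1\le g\le m$. To show that Theorem 10(a) is sharp, we need a connected $\mathbb Z_2$-complex that maps to $S^{g+1}$, has finite homology in degrees $1,\dots,m$, and has no homology in the next $g$ degrees. We treat $g=1$ separately, as our spaces are not simply connected in that case.

**Lemma 15.** *For every $m\ge1$, there is a connected $\mathbb Z_2$-complex $X$ with a $\mathbb Z_2$-map to $S^2$ such that $H_1(X),\dots,H_m(X)$ are finite and $H_{m+1}(X)=0$.*

*Proof.* Choose $r$ such that $L_r^{m+2}$ has a $\mathbb Z_2$-map to $S^2$. If $m$ is odd, then $X=L_r^{m+2}$ works by Lemma 12.

Let $m$ be even. The chain $\alpha=\sum_{i=0}^{r-1}(-t)^ic_m$ is a cycle of $W_r^m$, and $t\alpha=-\alpha$. Since $W_r^m$ is $(m-1)$-connected and $m\ge2$, free homotopy classes of maps $S^m\to W_r^m$ correspond bijectively to homology classes. Represent $\alpha$ by such a map and project it to a map $a:S^m\to L_r^m$. Then $\tau a$ is freely homotopic to $a$ precomposed with a reflection. The homology class of $a$ is $\frac r2(1-\tau)c_m$, which is non-zero in $H_m(L_r^m)\cong\mathbb Z$.

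Attach two $(m+1)$-cells to $L_r^m$ along $a$ and $\tau a$. This makes $H_m$ finite and leaves the lower homology unchanged. The group $H_{m+1}$ is now infinite cyclic, generated by the sum of the two cells. The two cells, together with the homotopy above, form a map $b$ from $S^{m+1}$ that represents this generator. Attach two $(m+2)$-cells along $b$ and $\tau b$. The resulting $\mathbb Z_2$-complex $X$ has the required homology.

The inclusion $L_r^m\to L_r^{m+2}$ extends to a $\mathbb Z_2$-map on $X$, because $\pi_m(L_r^{m+2})=\pi_{m+1}(L_r^{m+2})=0$. Hence $X$ has a $\mathbb Z_2$-map to $S^2$. ∎

For larger $g$, we attach cells in families. Let $m\ge2$, let $I=[-1,1]$, and write $\Sigma=I^m/\partial I^m$ for the $m$-sphere with base point $*$. Fix $\varepsilon=\pm1$, and give $\Sigma$ the involution
$$
\rho(x_1,x_2,\dots,x_m)=(\varepsilon x_1,x_2,\dots,x_m).
$$
It has degree $\varepsilon$ and fixes $*$. The involution $(x,s)\mapsto(\rho x,-s)$ on $\Sigma\times S^g$ is free.

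Let $T$ be a $\mathbb Z_2$-complex that contains the antipodal sphere $S^g$. A *family in $T$* is a $\mathbb Z_2$-map $F:\Sigma\times S^g\to T$ with $F(*,s)=s$ for all $s$. For an integer $q\ge1$, let $qF$ be obtained by concatenating $q$ copies of $F$ along the coordinate $x_2$. This is again a family, because $\rho$ does not affect that coordinate.

**Lemma 16.** *Let $S^g\subseteq A\subseteq T$ be $\mathbb Z_2$-complexes, with $A$ and $T$ simply connected. Suppose that $\pi_i(T,A)$ is finite for $m\le i\le m+g$. Then for every family $F$ in $T$, there is a $q\ge1$ such that $qF$ is homotopic, through families, to a family in $A$.*

*Proof.* Consider the equators $\emptyset=S^{-1}\subset S^0\subset\dots\subset S^g$. For $j=0,\dots,g$, we pass to multiples and homotopic families so that $F(\Sigma\times S^j)\subseteq A$. This suffices, since multiples of homotopic families are homotopic.

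Suppose that $F(\Sigma\times S^{j-1})\subseteq A$. Let $D$ be a closed hemisphere of $S^j$ bounded by $S^{j-1}$. Then $F$ gives a map from the $(m+j)$-ball $I^m\times D$ to $T$ that sends the boundary into $A$. As $A$ is simply connected, this map defines an element of $\pi_{m+j}(T,A)$ without any choice of base point. Let $q$ be the order of that element.

For the family $qF$, the ball is cut into $q$ slabs. Each slab carries a copy of the previous map, and the walls between them map into $A$. So $qF$ defines $q$ times the previous element, which is zero. Hence its restriction to $I^m\times D$ can be deformed into $A$ while keeping the boundary fixed.

Perform the symmetric deformation over $-D$. Then extend the homotopy to $\Sigma\times S^g$, keeping $\{*\}\times S^g$ fixed, by the equivariant homotopy extension property. The resulting family maps $\Sigma\times S^j$ into $A$. ∎

We apply this to a space $A$ that is rationally an $m$-sphere. We arrange that its rational homology is carried by a sphere separate from the parameter sphere $S^g$. This matters when $g=m$.

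**Lemma 17.** *Let $2\le g\le m$. There is a connected $\mathbb Z_2$-complex $X$ with a $\mathbb Z_2$-map to $S^{g+1}$ such that $H_1(X),\dots,H_m(X)$ are finite and $H_{m+1}(X)=\dots=H_{m+g}(X)=0$.*

*Proof.* Choose $r$ such that $L_r^{m+2}$ has a $\mathbb Z_2$-map to $S^2$. Form the joins
$$
S^g=S^{g-2}*L_r^1\ \subseteq\ A_0=S^{g-2}*L_r^{m-g+1}\ \subseteq\ Z=S^{g-2}*L_r^{m+2}.
$$
The $\mathbb Z_2$-complex $Z$ has a $\mathbb Z_2$-map to $S^{g-2}*S^2=S^{g+1}$.

As spaces, these joins are $(g-1)$-fold suspensions of connected complexes, so they are simply connected. By Lemma 12, $H_i(Z)$ is finite for $0<i\le m+g$. The group $H_i(A_0)$ is finite for $0<i<m$, infinite cyclic for $i=m$, and zero for $i>m$. Let $\varepsilon$ be the sign by which $\tau$ acts on $H_m(A_0)$, and use it in the definition of $\rho$.

By Fact 4(a), some $\beta\in\pi_m(A_0)$ has a non-zero homology class $b$. By the same fact $\pi_m(Z)$ is finite, so after passing to a multiple we may assume that $\beta$ is null-homotopic in $Z$.

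We now enlarge $A_0$. Wedge on two copies $u$ and $\tau u$ of $\Sigma$ at a pair of antipodal points of $S^g$. Then attach two $(m+1)$-cells, one along a map $y$ representing $\beta+u-\varepsilon\,\tau u$ and the other along $\tau y$. Call the result $A$. It is a simply connected $\mathbb Z_2$-complex. In homology, the attaching maps satisfy
$$
[y]=b+(u-\varepsilon\,\tau u),\qquad \varepsilon[\tau y]=b-(u-\varepsilon\,\tau u).
$$
These two classes are linearly independent. It follows that $H_i(A)=0$ for $i>m$, and that $H_m(A;\mathbb Q)$ is one-dimensional and spanned by $u$. The groups $H_i(A)$ with $0<i<m$ are still finite.

Next we define a $\mathbb Z_2$-map $p=(p_1,p_2):A\to Z\times\Sigma$.

- The map $p_1$ is the inclusion on $A_0$ and is constant on each of $u$ and $\tau u$. Then $p_1\circ y$ represents $\beta$, which is trivial in $Z$.
- The map $p_2$ sends $A_0$ to $*$, is the identity on $u$, and is defined on $\tau u$ by equivariance, so it has degree $\varepsilon$ there. Then $p_2\circ y$ has degree $1-\varepsilon^2=0$.

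Both maps therefore extend over the cell attached along $y$, and by symmetry over the other cell.

Let $T$ be the mapping cylinder of $p$, with the segment over each point of $S^g$ collapsed. Since $p(s)=(s,*)$ embeds $S^g$, the space $T$ contains $A$ and $Z\times\Sigma$, which meet in $S^g$. It retracts onto $Z\times\Sigma$ by an equivariant deformation, and the retraction restricts to $p$ on $A$.

The map $p$ is an isomorphism on rational homology in all degrees up to $m+g$. So $H_i(T,A)$ is finite for $i\le m+g$, and by Fact 4(b) so is $\pi_i(T,A)$ for $2\le i\le m+g$. Apply Lemma 16 to the family $F(x,s)=(s,x)$, and compose with the retraction. We get a family $\varphi$ in $A$ and a $q\ge1$ such that $p\circ\varphi$ is equivariantly homotopic to $qF$. This has two consequences:

1. The map $p_1\circ\varphi$ is equivariantly homotopic to the projection $(x,s)\mapsto s$.
2. The map $p_2\circ\varphi(\cdot,s)$ has degree $q$, so $\varphi(\cdot,s)$ has infinite order in $H_m(A)$.

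Let $D^{m+1}$ be the cone over $\Sigma$, with the involution induced by $\rho$, and put
$$
X=A\cup_\varphi\,(D^{m+1}\times S^g).
$$
This is a connected $\mathbb Z_2$-complex. By the first consequence, $p_1$ extends to a $\mathbb Z_2$-map $X\to Z$. Hence $X$ has a $\mathbb Z_2$-map to $S^{g+1}$.

Finally, $H_i(X,A)\cong H_{i-m-1}(S^g)$ is infinite cyclic for $i=m+1$ and $i=m+g+1$, and zero otherwise. By the second consequence, the boundary map $H_{m+1}(X,A)\to H_m(A)$ is injective. Its cokernel is finite, since $H_m(A)$ has rank one. The exact sequence of the pair now shows that $H_i(X)$ is finite for $0<i\le m$ and zero for $m<i\le m+g$. ∎

We can now determine the best bound for all values of the parameters.

**Theorem 18.** *Let $0\le m<k$. The least chromatic number of an $(m,k)$-acyclic graph is $k-m+3$ if $k\le2m$, and $k+3$ if $k\ge2m+1$.*

*Proof.* The lower bounds are parts (a) and (b) of Theorem 10. The clique $K_{k+3}$ has $N(K_{k+3})\simeq S^{k+1}$, so it is $(m,k)$-acyclic. This settles the case $k\ge2m+1$.

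For $k\le2m$, let $g=k-m$. Apply Lemma 3 to the complex from Lemma 15 if $g=1$, and to the complex from Lemma 17 if $g\ge2$. This gives an $(m,k)$-acyclic graph with chromatic number at most $g+3$. ∎

## 6 Conclusions

Theorem 10(a) can also be read as a statement about graphs with few colors. Suppose that $\chi(G)=n$, that $N(G)$ is connected, and that $H_1(N(G)),\dots,H_k(N(G))$ are finite. Then among any $n-2$ consecutive groups in this list, one has even order. The lens spaces of Section 4 show that this is tight for $n=4$. They also show that in Corollary 11 with $k=3$, the group $H_3$ cannot merely be assumed finite.

Our lower bounds are certified by the class $e$, so they never exceed the bound given by equivariant maps to spheres. Their use is that they depend only on the homology groups of $N(G)$, with no knowledge of the involution. The parity count in Lemma 7 needs a finite complex, and we make no claim about infinite graphs.

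One motivation of Krebs and Sankar was to bound chromatic numbers of Cayley graphs of $\mathbb Z_2^n$. Corollary 11 supplies the kind of criterion they asked for, but applying it to those graphs requires control of their higher homology. In particular, we do not decide whether such a graph can have chromatic number 5.
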